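# A short proof of the structure theorem for locally symmetric geometric structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gregorovič's thesis describes a locally symmetric geometric structure of maximal torsion by a flat Cartan geometry. We obtain this geometry from one application of the Frobenius theorem on the frame bundle. The Cartan bundle is a union of at most two leaves, and the Cartan connection is the inverse of an evaluation map. No Lie triple systems, local group actions or gluing are needed. The original statement requires two corrections: a global model $K/H$ need not exist, and uniqueness needs a normalization. We give counterexamples on both points and prove the sharp statement.

## 1. The theorem

### Setting

All manifolds are smooth and second countable. Let $M$ be a connected $n$-manifold. Let $S(x,y)=S_xy$ be a smooth map from a neighbourhood of the diagonal of $M\times M$ to $M$ such that

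$$S_xx=x,\qquad S_xS_xy=y,\qquad S_xS_yz=S_{S_xy}S_xz \tag{1}$$

near the diagonals. A *locally symmetric $P_0$-structure* [G1, §2.1] is such an $S$ together with a $P_0$-structure preserved by the $S_x$, subject to a maximality condition on eigenspaces. We use only (1).

For $w\in T_xM$, take a curve $c$ with $\dot c(0)=w$ and define a vector field near $x$ by

$$R_w(y)=\tfrac{d}{dt}\big|_{0}\,S_{c(t)}S_xy .$$

Let $T_x^\pm M$ be the $\pm1$-eigenspaces of $T_xS_x$. Differentiating $S_{c(t)}c(t)=c(t)$ gives $R_w(x)=w-T_xS_x(w)$, so these values span $T_x^-M$. Up to a constant factor, the *torsion* is $[R_w,R_{w'}](x)$. It is *maximal* if these vectors span $T_x^+M$ for every $x$ ([G1, §2.4], [G3, Definition 2.2]). We assume only the following consequence.

> **(MT)** For each $x$, the values at $x$ of the fields $R_w$, $w\in T_xM$, and of their iterated brackets span $T_xM$.

The thesis gives two other formulations of maximal torsion. The Appendix shows that each of them also implies (MT).

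We use Cartan geometries in the sense of [Sh]. Let $H$ be a Lie group whose Lie algebra $\mathfrak h$ is a subalgebra of a finite-dimensional Lie algebra $\mathfrak k$. Suppose that the adjoint action of $H$ is extended to an action $\mathrm{Ad}$ by automorphisms of $\mathfrak k$, with derivative $\mathrm{ad}$. A *Cartan geometry of type $(\mathfrak k,H)$* is a principal $H$-bundle $\pi:\mathcal G\to M$ with an equivariant $\mathfrak k$-valued one-form $\omega$ that reproduces the generators of fundamental fields and is an isomorphism on each tangent space. It is *flat* if $\xi\mapsto\omega^{-1}(\xi)$ preserves brackets. We write $ue^\xi$ for the time-one flow of $\omega^{-1}(\xi)$ starting at $u$.

The geometry has *type $(K,H)$* if these data come from a Lie group $K$ with closed subgroup $H$. A flat geometry of type $(K,H)$ is locally isomorphic to $K\to K/H$ with its Maurer–Cartan form [ČS, Proposition 1.5.2]. We call these local isomorphisms *charts*.

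A *realization* of $S$ is a flat Cartan geometry of type $(K,H)$ on $M$, with an element $h\in K$, such that:

- **(a)** $K/H$ is connected and simply connected;
- **(b)** $H$ contains no nontrivial normal subgroup of $K$;
- **(c)** $h^2=1$, $H$ centralizes $h$, and in charts $S_{kH}fH=khk^{-1}fH$ near the diagonal.

One realization is *contained* in another if there are compatible injections $K\to K'$ of groups and $\mathcal G\to\mathcal G'$ of principal bundles over $M$, with $h\mapsto h'$ and $\omega'|_{\mathcal G}=\omega$. A realization is *minimal* if it properly contains no other.

### Previous results

Loos [L] proved the structure theorem for globally defined $S$. The main theorem of Gregorovič's thesis [G1, Theorem 2.4.4] asserts that *every locally symmetric $P_0$-structure of maximal torsion has a unique realization*. The existence argument is given in more detail in [G2]. It is the only earlier proof I know, and it has five steps:

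1. Identify $T^-_xM$ with the infinitesimal automorphisms that are odd under $S_x$.
2. Use the resulting Lie triple system to show that the $R_w$ generate a finite-dimensional Lie algebra.
3. Show that their flows are products of symmetries, and compare the algebras at different points.
4. Integrate these algebras to local group actions.
5. Build an atlas from these actions, and glue the bundle and the connection.

Taken literally, the assertion is false, in both existence and uniqueness (Section 4). The following theorem gives the Cartan geometry in all cases, and gives a realization in every case where one exists.

**Theorem.** *Assume (1) and (MT).*

1. *There is a canonical flat Cartan geometry $(\mathcal G,\omega)$ of some type $(\mathfrak k,H)$ on $M$, with $H$ acting faithfully on $\mathfrak k/\mathfrak h$, and a central element $h\in H$ with $h^2=1$, such that*
$$S_{\pi(u)}\,\pi(ue^\xi)=\pi\big((uh)e^\xi\big) \tag{2}$$
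*for all $(u,\xi)$ near $\mathcal G\times\{0\}$.*

2. *Let $\tilde K$ be the connected, simply connected group with Lie algebra $\mathfrak k$, and $L$ its connected subgroup with Lie algebra $\mathfrak h$. Then $S$ has a realization if and only if $L$ is closed. In that case $(\mathcal G,\omega,h)$ is itself a realization, for a suitable group $K$.*

3. *This realization is contained in every other one, and is the unique minimal realization up to isomorphism. Every realization whose group is generated by the symmetries $khk^{-1}$ is isomorphic to it.*

Formula (2) is the formula in (c) written without a global group: in a chart, put $u=k$ and $f=k\exp\xi$.

The subgroup $L$ is closed for locally symmetric spaces, where $\mathfrak h$ is the fixed algebra of $\mathrm{Ad}_h$. It is also closed when $n\le4$, since a connected Lie subgroup of codimension at most four in a simply connected Lie group is closed [M].

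### What is new

The proof below omits all five steps. It keeps only the fields $R_w$, due to Loos, and the fact that they are infinitesimal automorphisms. From them we form globally defined *invariant* vector fields on the frame bundle. An invariant field that vanishes at one frame vanishes at every image of that frame under an automorphism. This remark yields finite dimensionality and the flat connection at once. The existence criterion in part 2 and the uniqueness statement in part 3 are also not in [G1, G2].

The idea of finding a group inside a frame bundle goes back to Ambrose and Singer [AS, Si]. Our leaves are holonomy bundles of a partial connection, a notion studied in [CGJK], but we need no results about holonomy. The only substantial tool in part 1 is the Frobenius theorem. It includes the fact that a smooth map with values in a countable union of leaves is smooth as a map into that union [W, 1.60–1.64].

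## 2. Proof of part 1

### 2.1. A lemma

A *local automorphism* is a diffeomorphism $\phi$ between open subsets of $M$ with $\phi S(y,z)=S(\phi y,\phi z)$ near the diagonal. These maps form a pseudogroup. By (1), each point has a neighbourhood $W$ such that $S_x|_W$ is a local automorphism for all $x\in W$.

An *infinitesimal automorphism* is a local vector field $X$ such that $(X,X)$ is $S$-related to $X$ near the diagonal. Related fields have related brackets and related flows. Hence infinitesimal automorphisms are closed under brackets, and their local flows consist of local automorphisms. Each $R_w$ is one: differentiate $\phi_tS(y,z)=S(\phi_ty,\phi_tz)$ at $t=0$, with $\phi_t=S_{c(t)}S_x$.

Let $\pi:F\to M$ be the bundle of frames $u:\mathbb R^n\to T_xM$, with the right action $r_a(u)=ua$ of $GL_n(\mathbb R)$. A hat denotes the natural lift of a local diffeomorphism or a vector field to $F$. Call frames $u,u'$ *equivalent* if $u'=\hat\phi(u)$ for some local automorphism $\phi$.

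Call a vector field $Y$ on $F$ *invariant* if all such $\hat\phi$ preserve it. Call it *admissible* if it is invariant and, for each $u$, there is an infinitesimal automorphism $X$ with $Y(u)=\hat X(u)$.

**Lemma.** *The admissible fields form a Lie algebra. If $Y_1,Y_2$ are admissible and $Y_i(u)=\hat X_i(u)$ as above, then*

$$[Y_1,Y_2](u)=-\widehat{[X_1,X_2]}(u). \tag{3}$$

*All frames on an integral curve of an admissible field are equivalent.*

*Proof.* Invariance gives $[Y_i,\hat X_j]=0$. The fields $Y_i-\hat X_i$ vanish at $u$, hence so does their bracket $[Y_1,Y_2]+[\hat X_1,\hat X_2]$. This proves (3) and the first claim.

Suppose $Y(u)=\hat X(u)$, and let $\phi_t$ be the flow of $X$. Since $\hat\phi_t$ preserves both $Y$ and $\hat X$, the two fields agree along $\hat\phi_t(u)$ for small $t$. So this curve is the integral curve of $Y$ through $u$. The equivalence class is therefore locally constant, hence constant, along every integral curve of $Y$. ∎

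### 2.2. The foliation

For $v\in\mathbb R^n$ define a smooth vector field on $F$ by

$$B_v(u)=\hat R_{uv}(u)=\tfrac{d}{dt}\big|_0\,\hat S_{c(t)}\hat S_{\pi(u)}u,\qquad \dot c(0)=uv .$$

A local automorphism satisfies $\phi S_{c(t)}S_x=S_{\phi c(t)}S_{\phi x}\phi$ near $x$. So $B_v$ is invariant, and hence admissible. Since lifts commute with $r_a$, we also have $(r_a)_*B_v=B_{a^{-1}v}$.

Let $\mathfrak b$ be the Lie algebra generated by the $B_v$. It consists of admissible fields and is preserved by right translations. Put $D_u=\{Y(u):Y\in\mathfrak b\}$. By (3) and induction, an iterated bracket of the $B_{v_i}$ at $u$ projects, up to sign, to the same bracket of the $R_{uv_i}$ at $\pi(u)$. Thus (MT) says exactly that

$$T\pi(D_u)=T_{\pi(u)}M\quad\text{for all }u\in F. \tag{4}$$

Choose $Y_1,\dots,Y_n\in\mathfrak b$ whose values at $u$ project to a basis. By the inverse function theorem, the points $\pi(\mathrm{Fl}^{Y_1}_{t_1}\cdots\mathrm{Fl}^{Y_n}_{t_n}u)$ fill a neighbourhood of $\pi(u)$. By the Lemma, the orbits of the local automorphisms on $M$ are therefore open, so there is only one orbit.

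Lifts of local automorphisms and right translations preserve $D$, and together they act transitively on $F$. Hence $D$ has constant rank. It is involutive because $\mathfrak b$ is a Lie algebra. By Frobenius it defines a foliation, which has two properties.

- *All frames in a leaf are equivalent.* Composing the flows of fields in $\mathfrak b$ that give a basis of $D_u$ shows that the equivalence classes are open in the leaf.
- *Each leaf maps submersively onto $M$.* By (4), each leaf maps submersively onto an open set. Right translations permute the leaves, so two such sets that meet are equal. Now use that $M$ is connected.

### 2.3. The bundle

Fix a frame $u_0$ and define $h\in GL_n(\mathbb R)$ by $\hat S_{\pi(u_0)}u_0=u_0h$. Then $h^2=1$. Let

$$\mathcal G=\text{the union of the leaves through }u_0\text{ and }u_0h .$$

All frames in $\mathcal G$ are equivalent. Local automorphisms intertwine the symmetries, so the equation defining $h$ propagates:

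$$\hat S_{\pi(u)}u=uh\qquad(u\in\mathcal G). \tag{5}$$

Suppose $u$ and $ua$ lie in $\mathcal G$. Applying (5) to both gives $ha=ah$. Now $\mathcal G$ is the union of the leaves through $u$ and $uh$. So $\mathcal Ga$ is the union of the leaves through $ua$ and $uah$, which is $\mathcal G$ again.

Hence the group $H=\{a:\mathcal Ga=\mathcal G\}$ acts simply transitively on each fibre of $\mathcal G$, and $h$ is central in $H$. Give $H$ the manifold structure of the fibre $u_0H$. Its operations and its action on $\mathcal G$ are smooth, because smooth maps into $F$ with values in $\mathcal G$ are smooth into $\mathcal G$. Local sections of the submersion $\mathcal G\to M$ then trivialize it as a principal $H$-bundle.

### 2.4. The connection

Let $\mathfrak k=\mathfrak b|_{\mathcal G}$. For each $u\in\mathcal G$, *evaluation $\mathfrak k\to T_u\mathcal G$ is an isomorphism*. It is onto by the definition of $D$. It is injective because an invariant field that vanishes at $u$ vanishes at every equivalent frame, hence on all of $\mathcal G$.

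Let $\omega_u$ be the inverse of this map. We check the required properties.

- **Fundamental fields.** The fundamental field of $\eta\in\mathfrak h$ is invariant and tangent to $\mathcal G$. So it agrees on $\mathcal G$ with the element of $\mathfrak k$ that has the same value at $u_0$. This embeds $\mathfrak h$ in $\mathfrak k$ as a subalgebra, and $\omega$ reproduces generators.
- **Equivariance.** Put $\mathrm{Ad}_a=(r_{a^{-1}})_*$ on $\mathfrak k$. This action by automorphisms extends the adjoint action on $\mathfrak h$, and its derivative is the Lie derivative $\mathrm{ad}$. By definition $r_a^*\omega=\mathrm{Ad}_{a^{-1}}\omega$.
- **Flatness.** We have $\omega^{-1}(Y)=Y$, so $\omega^{-1}$ preserves brackets.
- **Faithfulness.** By invariance, $\theta(Y)=u^{-1}T\pi\,Y(u)$ does not depend on $u\in\mathcal G$. It identifies $\mathfrak k/\mathfrak h$ with $\mathbb R^n$, and $\theta(\mathrm{Ad}_aY)=a\,\theta(Y)$.
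- **Symmetries.** The lift $\hat S_{\pi(u)}$ commutes with the flows of invariant fields. So (5) gives $\hat S_{\pi(u)}(ue^\xi)=(uh)e^\xi$, which projects to (2).

Another choice of $u_0$ replaces $\mathcal G$ by a right translate and gives an isomorphic geometry. This proves part 1. ∎

## 3. Proof of parts 2 and 3

### 3.1. Existence when $L$ is closed

The action $\mathrm{Ad}$ integrates to an action of $H$ on $\tilde K$ by automorphisms preserving $L$. So $\tilde K\rtimes H$ acts transitively on the connected, simply connected manifold $\tilde K/L$. Let $K$ be the quotient of $\tilde K\rtimes H$ by the kernel of this action.

For $\eta\in\mathfrak h$, the elements $\exp_{\tilde K}\eta$ and $\exp_H\eta$ have the same image in $K$, since both act by $gL\mapsto \exp(\eta)\,g\exp(-\eta)L$. So the stabilizer of $eL$ in $K$, which is the image of $L\rtimes H$, equals the image of $H$. The group $H$ injects into $K$ because it acts faithfully on $\mathfrak k/\mathfrak h$.

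The same identity of exponentials shows that $\mathfrak k\to\mathrm{Lie}(K)$ is onto. It is an isomorphism, since both sides have dimension $n+\dim H$. Thus $(\mathcal G,\omega)$ has type $(K,H)$. Conditions (a) and (b) hold by construction, and (c) follows from part 1.

### 3.2. Necessity and uniqueness

Let $(\mathcal G',\omega',h')$ be any realization, of type $(K',H')$. Taking $f=k$ in (c) shows that $h'\in H'$.

Each $p\in\mathcal G'$ gives an isomorphism $T\pi\circ\omega_p'^{-1}:\mathfrak k'/\mathfrak h'\to T_{\pi(p)}M$. Identify $\mathfrak k'/\mathfrak h'$ with $\mathbb R^n$ so that one of these isomorphisms is $u_0$. We obtain a map $\iota:\mathcal G'\to F$, equivariant for the isotropy representation $\rho:H'\to GL_n(\mathbb R)$. In a chart, $\iota(kp)=\hat k\,\iota(p)$.

Put $\sigma=\mathrm{Ad}_{h'}$. Given $p$, take a chart in which $p=e$, and let $c(t)=\exp(t\xi)H'$. By (c), $S_{c(0)}$ is translation by $h'$, and $S_{c(t)}S_{c(0)}$ is translation by $\exp(t\xi)\exp(-t\sigma\xi)$. Therefore $\rho(h')=h$, and

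$$\omega'^{-1}(\xi-\sigma\xi)\ \text{ is $\iota$-related to }\ B_{\xi+\mathfrak h'}. \tag{6}$$

Let $\mathfrak g$ be the subalgebra generated by $\mathfrak m=(1-\sigma)\mathfrak k'$, and let $G\subset K'$ be its connected subgroup. Taking brackets in (6) and using flatness and (4), we get $\mathfrak g+\mathfrak h'=\mathfrak k'$. Since $H'$ centralizes $h'$, it normalizes $G$. So $GH'$ is an open subgroup of $K'$, and connectedness of $K'/H'$ gives $K'=GH'$.

Next, $\rho$ is injective. Indeed, $1-\sigma$ vanishes on $\mathfrak h'$, so $\mathfrak m$ is a quotient of the $H'$-module $\mathfrak k'/\mathfrak h'$. An element of $\ker\rho$ therefore acts trivially on $\mathfrak m$ and centralizes $G$. It then fixes every point $gH'$ with $g\in G$, and is trivial by (b).

So $\iota$ identifies $\mathcal G'$ with a principal subbundle of $F$, and $h'$ with $h$. By (6), the fields of $\mathfrak b$ are tangent to $\mathcal G'$, and $\mathfrak b|_{\mathcal G'}=\omega'^{-1}(\mathfrak g)$. The right translates of $\mathcal G'$ partition $F$, and $D$ is tangent to all of them. They meet each leaf in open sets, so $\mathcal G'$ is a union of leaves. It contains $u_0$ and $u_0h$. Hence

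$$\mathcal G\subset\mathcal G',\qquad H\subset H',\qquad \mathfrak k=\mathfrak g,\qquad \mathfrak h=\mathfrak g\cap\mathfrak h',\qquad \omega=\omega'|_{\mathcal G},$$

where $Y\in\mathfrak k$ is identified, $H$-equivariantly, with the constant $\omega'(Y)$.

The group $\tilde K$ now acts transitively on $K'/H'$ through $G$. Its stabilizer is closed, has Lie algebra $\mathfrak h$, and is connected by (a). So the stabilizer is $L$, and $L$ is closed. This completes part 2.

Under $K'/H'=\tilde K/L$, the homomorphism $\tilde K\rtimes H\to K'$ induces the action used in §3.1. By (b), it identifies $K$ with $GH\subset K'$. Thus the canonical realization is contained in the given one.

If the given realization is itself contained in $\mathcal G$, we may choose $u_0$ in it without changing $\mathcal G$. Then $\iota$ is the given inclusion, and the argument shows equality. So the canonical realization is minimal, and it is the only minimal one.

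Finally, $K'=GH'$ shows that every conjugate of $h$ in $K'$ has the form $ghg^{-1}$ with $g\in G$, and so lies in $K$. If these conjugates generate $K'$, then $K'=K$, hence $H'=H$ and $\mathcal G'=\mathcal G$. ∎

## 4. Why the original statement must be corrected

**Uniqueness needs a normalization.** On $\mathbb R^n$ let $S_xy=2x-y$. Every closed subgroup $H\subset GL_n(\mathbb R)$ containing $-1$ gives a realization with $K=\mathbb R^n\rtimes H$.

**The group generated by the symmetries can be too small.** This is the group used in [G1, G2]. For a flat Klein bottle it is $\mathbb R^2\rtimes\{\pm1\}$, and a geometry of that type would orient the surface. The leaves in §2.3 take this monodromy into account automatically.

**A realization need not exist.** We use the pair of Lie algebras underlying Kowalski's example [K] of a locally homogeneous space with no global model.

Let $G=SU(2)\times SU(2)$, with diagonal maximal torus $T$. Let $\sigma$ be conjugation by $(d,d)$, where $d=\mathrm{diag}(i,-i)$. Its $\pm1$-eigenspaces give $\mathfrak g=\mathfrak t\oplus\mathfrak m$, and $[\mathfrak m,\mathfrak m]=\mathfrak t$. Choose a line $\mathfrak l\subset\mathfrak t$ of irrational slope. Let $M^5$ be a small ball around $[e]$ in the local quotient of $G$ by $\exp\mathfrak l$, and put

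$$S_{[g]}[f]=[g\,\sigma(g^{-1}f)].$$

This is well defined because $\sigma$ fixes $T$, and (1) follows by substitution. The fields $R_w$ at $[e]$ are the generators of left translations by $\mathfrak m$. Since $[\mathfrak m,\mathfrak m]=\mathfrak t$, the torsion is maximal at $[e]$, and by translation everywhere.

Right translation by $T$ induces a vector field $Z$ that spans $T^+M$ and is preserved by the symmetries. The frames consisting of a basis of $T^-M$ followed by $Z$ form an invariant $P_0$-structure with $P_0=GL_4(\mathbb R)\times\{1\}$. No element of $P_0$ has a $(-1)$-eigenspace of dimension greater than four, so the maximality axiom of [G1] also holds.

Suppose there were a realization of type $(K',H')$. In a chart at $[e]$, condition (c) makes each $R_w$ the generator of an element of $\mathfrak k'$. Both $\mathfrak g$ and $\mathfrak k'$ are faithfully represented by germs of vector fields at this point. For $\mathfrak g$ this holds because $\mathfrak l$ contains no nonzero ideal, and for $\mathfrak k'$ it follows from (b) and analyticity.

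Hence $\mathfrak g\subset\mathfrak k'$, and the simply connected group $G$ acts on $K'/H'$ with isotropy algebra $\mathfrak l$. This is impossible, because $\mathfrak l$ is not the Lie algebra of a closed subgroup.

## Appendix. The other formulations of maximal torsion

This appendix is not used above. It shows that the Theorem applies whichever of the three conditions in [G1, Proposition 2.4.2] is taken as the definition.

Put $E_{\pi(u)}=T\pi(D_u)$. Then $E$ contains $T^-M$ and is preserved by local automorphisms, and (MT) says that $E=TM$. If the local automorphisms are transitive, then $D$ and $E$ have constant rank. In that case $E$ defines a foliation, because $D$ is involutive and right-invariant.

*Suppose the symmetries generate a transitive pseudogroup.* Since the axioms are local, we understand this to hold however far the domain of $S$ is shrunk. Then $E$ defines a foliation preserved by the symmetries.

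In a foliation chart around $x_0$, each $S_x$ with $x$ near $x_0$ induces a local involution $s_x$ of the transversal, depending smoothly on $x$. Since $T^-M\subset E$, the derivative of $s_{x_0}$ at the base point is the identity. So $\mathrm{id}+s_x$ is injective on a fixed small ball for all $x$ near $x_0$. As $(\mathrm{id}+s_x)\circ s_x=\mathrm{id}+s_x$, we get $s_x=\mathrm{id}$ on a smaller ball. After shrinking the domain of $S$, every symmetry therefore preserves every leaf. Transitivity forces $E=TM$.

*Suppose $TM$ is the only integrable distribution, of possibly varying rank, containing $T^-M$.* By the orbit theorem [Su], the orbits of any family of vector fields are the leaves of an integrable distribution containing that family. So the sections of $T^-M$ have a single orbit.

Such a section $A$ lifts to the field $u\mapsto\frac12B_{u^{-1}A}(u)$, which is tangent to all orbits of $\mathfrak b$. Its integral curves stay in these orbits, so by the Lemma they consist of equivalent frames. Hence the local automorphisms are transitive, $E$ is integrable, and $E=TM$.
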